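\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of conic regularity]{A direct proof of conic regularity
for K\"ahler-Einstein metrics along normal crossing divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guenancia's theorem that weak K\"ahler-Einstein metrics
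have conic singularities along a normal crossing divisor, simple or not. The proof
rests on the Bochner formula for the differential of a single coordinate. It uses no
earlier result on conic metrics, and it works on every compact K\"ahler manifold.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $D$ be an
$\R$-divisor with coefficients in $(0,1)$ and normal crossing support. Thus $X$ is
covered by coordinate charts $(U,z)$, which we call \textit{adapted}, in which
\[D_{|U}=\sum_{k=1}^n(1-\beta_k)\,(z_k=0),\qquad \beta_k\in(0,1].\]
Here $\beta_k=1$ for the hyperplanes that do not occur in $D$. Several hyperplanes may
belong to the same irreducible component of $D$. A K\"ahler metric on
$X\setminus\Supp(D)$ has \textit{conic singularities} along $D$ if every point of $X$
lies in an adapted chart where the metric is bounded above and below by positive
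constant multiples of
\[\om_{\rm cone}:=\sum_{k=1}^n|z_k|^{2(\beta_k-1)}\,i\,dz_k\wedge d\bar z_k.\]

K\"ahler-Einstein metrics of this type were studied in \cite{Don,Bre,JMR,Yao} for
smooth divisors, and in \cite{CGP,GP,DS} for simple normal crossing divisors.
Guenancia \cite{Gue} allowed the components to cross themselves, and proved the
following theorem for projective $X$. The purpose of this note is to prove it in a
simpler way.

\begin{mthm}
Let $X$ be a compact K\"ahler manifold, $D$ an $\R$-divisor with coefficients in
$(0,1)$ and normal crossing support, and $\mu\in\R$. Suppose that $\om$ is a closed
positive $(1,1)$-current in a K\"ahler class, with bounded potentials, such that
\[\Ric\om=\mu\om+[D].\]
Then $\om$ is a smooth K\"ahler metric on $X\setminus\Supp(D)$, with conic
singularities along $D$.
\end{mthm}

The condition that the class be K\"ahler is part of the definition of a
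K\"ahler-Einstein metric in \cite[\S3]{Gue}, and it cannot be omitted
(see \S\ref{sec:ex}).

The proof in \cite{Gue} separates the branches of $D$ on a singular finite cover of
$X$, built by Artin approximation, resolution of singularities and Stein
factorization. It then applies the regularity theorem for klt pairs
\cite[Theorem 6.2]{GP}, which in turn depends on a delicate computation of the
curvature of global regularized conic metrics.

We use neither a cover nor a global conic metric. We approximate $\om$ by smooth
metrics $\om_\ep$ and compare them, in one chart, with the one-dimensional metric
$(|z_k|^2+\ep)^{\beta_k-1}i\,dz_k\wedge d\bar z_k$. The curvature of the latter is not
bounded above as $\ep\to0$, which would normally rule out a Schwarz lemma. But the
same term occurs in $\Ric\om_\ep$, and because it has rank one, the two contributions
cancel exactly. There are four steps.

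\begin{enumerate}[label=\textit{Step \arabic*.},leftmargin=*]
\item Smooth a potential of $[D]$, treating each local branch separately.
\item Solve the smoothed Monge-Amp\`ere equations. Their solutions decrease to the
potential of $\om$, so they are uniformly bounded.
\item Bound $\om_\ep$ below by a fixed K\"ahler form, using the Chern-Lu inequality.
\item Improve this to the conic bound by the maximum principle in a ball, one
coordinate at a time.
\end{enumerate}

The closest earlier arguments are those of Yao and of Datar-Song. For a smooth
divisor, Yao \cite{Yao} starts from the rough bound of Step 3, which comes from
\cite{CDS} (see also \cite{JMR}), and improves it locally. He does so with the
Aubin-Yau inequality, an auxiliary smaller angle, a uniform Sobolev inequality and
Moser iteration. From Datar-Song \cite{DS} we take the idea of proving the lower bound
one component at a time and deducing the upper bound from the volume form. Their proof
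uses the existence and regularity theory for a smooth divisor, and the curvature bound
of Li-Rubinstein in the appendix of \cite{JMR}. Auxiliary functions of the form
$(|z|^2+\ep)^\beta$ appear in \cite{GP,Yao}, and cut-off functions are used for the
related question of orbifold regularity in \cite{GPP}. The gluing in Step 1 is
Demailly's \cite{Dem}, and smoothing the potential on the right-hand side in Step 2 is
done as in \cite{GP}. What we add is the use of the cancellation above
(Proposition \ref{prop:local}), with a smoothing chosen to make it exact.

\medskip
\noindent\textbf{Conventions.} We write $\ddc=i\partial\bar\partial$ and normalize
currents of integration by $\ddc\log|z|^2=[z=0]$. For a K\"ahler metric $\eta$ we set
$\Delta_\eta=\tr_\eta\ddc$ and $|dz|^2_\eta=\tr_\eta(i\,dz\wedge d\bar z)$. The letter
$\om_0$ denotes a K\"ahler form on $X$. In the Main Theorem it is understood that the
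Bedford-Taylor measure $\om^n$ equals $e^G\om_0^n$ with $G\in L^1(X)$, and that
$\Ric\om:=\Ric\om_0-\ddc G$. The unit ball of $\CC^n$ is denoted by $B$. The parameter
$\ep$ runs through $1,\frac12,\frac13,\dots$, and constants never depend on it.

\section{Smoothing a normal crossing divisor}

Consider first an irreducible curve $(s=0)$ with a node, near which $s=z_1z_2$. The
usual smoothing of $\log|s|^2$ is modeled on $\log(|z_1z_2|^2+\ep)$, which mixes the
two branches. We need $\log(|z_1|^2+\ep)+\log(|z_2|^2+\ep)$ instead. This expression
depends on the chart, but only up to a bounded error, and that is enough for gluing.

\begin{defi}
A \textit{potential} of $D$ is a function $\psi\in L^1(X)$ such that $\ddc\psi-[D]$ is
smooth. In an adapted chart $U$ we then have
$\psi=\sum_k(1-\beta_k)\log|z_k|^2+h_U$ with $h_U$ smooth, and we set
\[\psi_{U,\ep}:=\sum_{k=1}^n(1-\beta_k)\log(|z_k|^2+\ep)+h_U.\]
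\end{defi}

\begin{prop}\label{prop:glue}
Let $\psi$ be a potential of $D$, and $K$ a compact subset of an adapted chart $U$.
There are functions $\psi_\ep\in C^\infty(X)$, decreasing to $\psi$ as
$\ep\downarrow0$, such that $\ddc\psi_\ep\ge-C\om_0$ on $X$ and
$\psi_\ep=\psi_{U,\ep}$ near $K$.
\end{prop}

\begin{proof}
Cover $X$ by adapted charts $U_1=U,U_2,\dots,U_N$, with $U_j\cap K=\emptyset$ for
$j\ge2$. Choose real functions $\theta_j\in C_c^\infty(U_j)$ with $\sum\theta_j^2=1$,
and define
\[\psi_\ep:=\log\sum_jF_j,\qquad F_j:=\theta_j^2\,e^{\psi_{U_j,\ep}}.\]
Everything is clear except the lower bound for $\ddc\psi_\ep$.

Let $x\in U_j\cap U_l$. In $\psi_{U_j,\ep}$ and $\psi_{U_l,\ep}$, all terms are
uniformly bounded near $x$ except those given by the local branches of $D$ through
$x$. Such a branch has the same coefficient in both charts. Its two equations are of
the form $w$ and $gw$, with $g$ holomorphic and nonzero near $x$, and
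\[\bigl|\log(|gw|^2+\ep)-\log(|w|^2+\ep)\bigr|\le\bigl|\log|g|^2\bigr|.\]
By compactness there is a constant $M$ with $|\psi_{U_j,\ep}-\psi_{U_l,\ep}|\le M$ on
$\Supp\theta_j\cap\Supp\theta_l$ for all $j,l$. Hence $\psi_{U_j,\ep}-\psi_\ep\le M$ on
$\Supp\theta_j$.

Now compute at a given point. If $F_j$ vanishes there, it has a minimum, so $dF_j=0$
and $\ddc F_j\ge0$. Summing over the remaining indices and using the Cauchy-Schwarz
inequality, we get
\[\ddc\psi_\ep\ge\sum_j e^{-\psi_\ep}F_j\,\ddc\log F_j
=\sum_je^{\psi_{U_j,\ep}-\psi_\ep}
\bigl(\theta_j^2\,\ddc\psi_{U_j,\ep}+2\theta_j\,\ddc\theta_j
-2i\,\partial\theta_j\wedge\bar\partial\theta_j\bigr).\]
The exponentials on the right are at most $e^M$, and
$\ddc\psi_{U_j,\ep}\ge\ddc h_{U_j}$. The bound follows.
\end{proof}

\section{Estimates for K\"ahler metrics}

\subsection{A local conic estimate}

The next proposition is the heart of the proof. We write
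$\om_{\rm eucl}=\ddc|z|^2$.

\begin{prop}\label{prop:local}
Let $\beta\in(0,1]$ and $\sigma:=|z_1|^2+\ep$. Let $\eta$ be a smooth K\"ahler metric
near $\overline B$ which satisfies, on $B$,
\[\tr_\eta\om_{\rm eucl}\le A\qquad\text{and}\qquad
\Ric\eta\ge-A\eta+(1-\beta)\,\ddc\log\sigma.\]
Then the function $u:=\sigma^{\beta-1}|dz_1|^2_\eta$ is at most $40A/\beta^2$ on
$\frac12B$.
\end{prop}

\begin{proof}
At a point of $B$, take an $\eta$-orthonormal basis $e_1,\dots,e_n$ of $(1,0)$-vectors
with $e_2,\dots,e_n\in\ker dz_1$, and view real $(1,1)$-forms as hermitian forms. The
Bochner formula for the holomorphic form $\alpha=dz_1$ reads
$\Delta_\eta|\alpha|^2=|\nabla\alpha|^2+|\alpha|^2(\Ric\eta)(e_1,e_1)$. Since
$\bigl|\partial|\alpha|^2\bigr|\le|\alpha|\,|\nabla\alpha|$, it gives
\[\Delta_\eta\log|dz_1|^2_\eta\ge(\Ric\eta)(e_1,e_1)
\ge-A+(1-\beta)(\ddc\log\sigma)(e_1,e_1).\]
The form $\ddc\log\sigma$ is a multiple of $i\,dz_1\wedge d\bar z_1$, so it vanishes
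on $e_2,\dots,e_n$. Its value on $e_1$ is therefore its whole trace
$\Delta_\eta\log\sigma$, and we obtain
\begin{equation}\label{eq:cancel}
\Delta_\eta\log u\ge-A.
\end{equation}

Next, $\ddc\sigma^\beta=\beta\sigma^{\beta-2}(\beta|z_1|^2+\ep)\,
i\,dz_1\wedge d\bar z_1\ge\beta^2\sigma^{\beta-1}\,i\,dz_1\wedge d\bar z_1$, and the
function $\chi:=1-|z|^2$ satisfies
\[-\ddc\log\chi
=\frac{\chi\,\om_{\rm eucl}+i\,\partial|z|^2\wedge\bar\partial|z|^2}{\chi^2}
\le\frac{\om_{\rm eucl}}{\chi^2}.\]
Taking traces, we get
\begin{equation}\label{eq:aux}
\Delta_\eta\sigma^\beta\ge\beta^2u,\qquad\Delta_\eta\log\chi\ge-A\chi^{-2}.
\end{equation}
The function $H:=\chi^2u\,e^{\sigma^\beta}$ is positive in $B$ and vanishes on
$\partial B$. At a point where it is maximal, \eqref{eq:cancel} and \eqref{eq:aux}
give
\[0\ge\Delta_\eta\log H\ge\beta^2u-A-2A\chi^{-2},\]
so $\chi^2u\le3A/\beta^2$ there. As $0\le\sigma^\beta\le2$, it follows that
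$\chi^2u\le H\le3e^2A/\beta^2$ on all of $B$. Finally, $\chi\ge\frac34$ on $\frac12B$.
\end{proof}

\subsection{Standard results}\label{sec:standard}

We use the following five facts, none of which involves a divisor.

\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \textit{Regularization} \cite{Dem,BK}. Every $\om_0$-psh function on $X$ is the
limit of a decreasing sequence of smooth $\om_0$-psh functions.

\item \textit{The Aubin-Yau theorem} \cite{Aub,Yau}. For every $g\in C^\infty(X)$ there
is $v\in C^\infty(X)$ with $\om_0+\ddc v>0$ and $(\om_0+\ddc v)^n=e^{v-g}\om_0^n$.

\item \textit{The comparison principle} \cite{BT,GZ}. Bounded $\om_0$-psh functions
$u,v$ satisfy
\[\int_{\{v<u\}}(\om_0+\ddc u)^n\le\int_{\{v<u\}}(\om_0+\ddc v)^n.\]

\item \textit{The Chern-Lu inequality} (see \cite[\S7]{JMR}). If $\eta$ is a smooth
K\"ahler metric on $X$ with $\Ric\eta\ge-\eta-A\om_0$, then
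\[\Delta_\eta\log\tr_\eta\om_0\ge-1-A'\tr_\eta\om_0,\]
where $A'\ge0$ depends only on $A$ and $(X,\om_0)$.

\item \textit{The Evans-Krylov estimate}, in the form of \cite[Theorem 1.1]{Wan}. Let
$v$ be a smooth psh function on $B$ with $\det(v_{j\bar k})=e^G$. If $|v|$, the
euclidean Laplacian of $v$, $|G|$ and the Lipschitz constant of $G$ are at most $A$,
then $\|v\|_{C^{2,1/2}(\frac12B)}\le C(n,A)$.
\end{enumerate}

Fact (E) serves only to prove smoothness outside $\Supp(D)$.

\section{Proof of the Main Theorem}

Multiplying $\om$ by a positive constant does not change $\Ric\om$, so we may assume
that $\mu\ge-1$. Write $\om=\om_0+\ddc\vp$, with $\om_0$ a K\"ahler form and $\vp$ a
bounded $\om_0$-psh function. Define $\psi\in L^1(X)$ by
$\om^n=e^{-\mu\vp-\psi}\om_0^n$. The K\"ahler-Einstein equation says that
$\ddc\psi=[D]+\mu\om_0-\Ric\om_0$, so $\psi$ is a potential of $D$. We have
\begin{equation}\label{eq:MA}
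(\om_0+\ddc\vp)^n=e^{\vp-f}\om_0^n,\qquad f:=(1+\mu)\vp+\psi.
\end{equation}

Fix $p\in X$ and an adapted chart $U$ centered at $p$. After dilating the coordinates,
we may assume that $U$ contains $\overline B$. Let $\psi_\ep$ be given by
Proposition \ref{prop:glue} with $K=\overline B$. By (A), there are smooth
$\om_0$-psh functions $\tau_\ep$ decreasing to $\vp$. By (B), there are K\"ahler
metrics $\om_\ep=\om_0+\ddc\vp_\ep$ with
\begin{equation}\label{eq:MAe}
\om_\ep^n=e^{\vp_\ep-f_\ep}\om_0^n,\qquad f_\ep:=(1+\mu)\tau_\ep+\psi_\ep.
\end{equation}
Note that $f_\ep$ decreases to $f$. On $U$ we set
\[\om_{{\rm cone},\ep}:=\sum_{k=1}^n(|z_k|^2+\ep)^{\beta_k-1}\,
i\,dz_k\wedge d\bar z_k.\]

\begin{lemm}\label{lem:main}
For any choice of the sequence $(\tau_\ep)$, the following hold.
\begin{enumerate}
\item[$a.$] The functions $\vp_\ep$ decrease to $\vp$. In particular they are
uniformly bounded.
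\item[$b.$] $\om_0\le C\om_\ep$ on $X$.
\item[$c.$] $C^{-1}\om_{{\rm cone},\ep}\le\om_\ep\le C\om_{{\rm cone},\ep}$ on
$\frac12B$.
\end{enumerate}
\end{lemm}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of the Main Theorem]
By $a.$, $\om_\ep\to\om$ weakly, and clearly $\om_{{\rm cone},\ep}\to\om_{\rm cone}$
in $L^1(B)$. So $c.$ gives
\[C^{-1}\om_{\rm cone}\le\om\le C\om_{\rm cone}\]
as currents near the arbitrary point $p$.

It remains to see that $\vp$ is smooth near $p$ when $p\notin\Supp(D)$. In this case
choose $U$ disjoint from $\Supp(D)$, so that $\psi_\ep=h_U$ on $B$. By $a.$ and $c.$,
the $\vp_\ep$ and their euclidean Laplacians are uniformly bounded on $\frac12B$. Hence
the $\vp_\ep$ are uniformly Lipschitz on $\frac14B$. By $a.$, we may repeat the
construction with $\tau_\ep:=\vp_\ep$. The new solutions $\vp'_\ep$ satisfy bounds of
the same kind, and now the exponent $\vp'_\ep-(1+\mu)\vp_\ep-h_U$ in \eqref{eq:MAe} is
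uniformly bounded and Lipschitz on $\frac14B$. Applying (E) to local potentials, we see
that the $\vp'_\ep$ are bounded in $C^{2,1/2}(\frac18B)$. Thus $\vp$ is a $C^{2,1/2}$
solution of the elliptic equation $(\om_0+\ddc\vp)^n=e^{-\mu\vp-h_U}\om_0^n$ near $p$,
and it is smooth by Schauder theory.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
$a.$ Suppose that bounded $\om_0$-psh functions $u,v$ have Monge-Amp\`ere measures
$e^{u-g}\om_0^n$ and $e^{v-g'}\om_0^n$, where $g\le g'$ are integrable functions. By
(C),
\[\int_{\{v<u\}}e^{u-g}\om_0^n\le\int_{\{v<u\}}e^{v-g'}\om_0^n.\]
The integrand on the left is strictly larger almost everywhere on $\{v<u\}$, so this
set has measure zero. As $u$ and $v$ are $\om_0$-psh, $u\le v$ everywhere.

Applied to \eqref{eq:MA} and \eqref{eq:MAe}, this gives
$\vp\le\vp_{\ep'}\le\vp_\ep\le\vp_1$ for $\ep'\le\ep$. So $\vp_\ep$ decreases to a
function $\widehat\vp\ge\vp$. The densities $e^{\vp_\ep-f_\ep}$ are at most $Ce^{-f}$,
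which is integrable by \eqref{eq:MA}. By dominated convergence,
\[\int_Xe^{\widehat\vp-f}\om_0^n=\lim_{\ep\to0}\int_X\om_\ep^n=\int_X\om_0^n
=\int_X\om^n=\int_Xe^{\vp-f}\om_0^n.\]
Therefore $\widehat\vp=\vp$ almost everywhere, and hence everywhere, since both
functions are $\om_0$-psh.

\medskip
$b.$ Since $1+\mu\ge0$ and $\ddc\tau_\ep\ge-\om_0$, equation \eqref{eq:MAe} gives
\begin{equation}\label{eq:ric}
\Ric\om_\ep=\Ric\om_0+\om_0-\om_\ep+\ddc f_\ep\ge-\om_\ep-C\om_0+\ddc\psi_\ep.
\end{equation}
By Proposition \ref{prop:glue}, fact (D) applies to $\om_\ep$ with a uniform constant
$A'$. Put $T:=\tr_{\om_\ep}\om_0$. As $\Delta_{\om_\ep}\vp_\ep=n-T$, we have
\[\Delta_{\om_\ep}\bigl(\log T-(A'+1)\vp_\ep\bigr)\ge T-1-n(A'+1).\]
Thus $T\le1+n(A'+1)$ at a maximum point of $\log T-(A'+1)\vp_\ep$. The $\vp_\ep$ are
uniformly bounded by $a.$, so $T\le C$ on $X$.

\medskip
$c.$ On $B$ we have $\psi_\ep=\psi_{U,\ep}$, and each function $\log(|z_k|^2+\ep)$ is
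psh. So \eqref{eq:ric} and $b.$ provide a constant $A$ such that, on $B$ and for every
$k\in\{1,\dots,n\}$,
\[\tr_{\om_\ep}\om_{\rm eucl}\le A,\qquad
\Ric\om_\ep\ge-A\om_\ep+(1-\beta_k)\,\ddc\log(|z_k|^2+\ep).\]
We apply Proposition \ref{prop:local} to each coordinate and add the results:
\[\tr_{\om_\ep}\om_{{\rm cone},\ep}
=\sum_{k=1}^n(|z_k|^2+\ep)^{\beta_k-1}|dz_k|^2_{\om_\ep}\le C
\qquad\text{on }\tfrac12B.\]
Hence the eigenvalues of $\om_\ep$ with respect to $\om_{{\rm cone},\ep}$ are at least
$C^{-1}$ there. By \eqref{eq:MAe}, their product is
\[\frac{\om_\ep^n}{\om_{{\rm cone},\ep}^n}
=e^{\vp_\ep-(1+\mu)\tau_\ep-h_U}\,\frac{\om_0^n}{\om_{\rm eucl}^n},\]
which is uniformly bounded because $\vp_\ep\le\vp_1$ and $\tau_\ep\ge\vp$. So each
eigenvalue is also bounded above.
\end{proof}

\section{Two examples}\label{sec:ex}

Let $\Gamma\subset\PP^2$ be an irreducible nodal curve of degree $d\ge4$, and let
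$\beta=1-3/d$. Then $K_{\PP^2}+(1-\beta)\Gamma$ is numerically trivial, and by
\cite{Kol} every K\"ahler class contains a positive current $\om$ with bounded
potentials such that $\Ric\om=(1-\beta)[\Gamma]$. At a node $(z_1z_2=0)$,
Proposition \ref{prop:local} is applied once to $z_1$ and once to $z_2$, and it does
not matter that the two branches lie on the same curve. We find that $\om$ is
quasi-isometric there to the product of two flat cones of angle $2\pi\beta$.

The second example shows that the class of $\om$ has to be K\"ahler. For
$\beta\in(0,\frac12)$, the metric $\eta=\ddc\log(1+|z|^{2\beta})$ on $\CC$ extends to
$\PP^1$ with bounded potentials, and $\Ric\eta=2\eta+(1-\beta)([0]+[\infty])$. Let $X$
be the blow-up of $\PP^1\times\PP^1$ at $(0,0)$, with exceptional curve $E$, and let
$\om$ be the pull-back of the product metric. Then $\om$ has bounded potentials and
\[\Ric\om=2\om+(1-\beta)[L]+(1-2\beta)[E],\]
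where $L$ is the strict transform of the four lines $(z_k=0)$, $(z_k=\infty)$. In the
chart $(z_1,z_2)=(x,xy)$, however, the squared length of $\partial/\partial y$ is at
most $|x|^{2\beta}|y|^{2\beta-2}$. For fixed $y\neq0$ it tends to zero as $x\to0$, so
$\om$ is not conic along $E$.

\end{document}
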